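\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{bekezdes}[equation]{}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\PP{\mathbb P}
\def\bH{\mathbb H}\def\m{\mathbf m}\def\n{\mathbf n}
\def\eu{{\rm eu}\,}\def\can{{\rm can}}\def\red{{\rm red}}

\title{Lattice cohomology and the multiplicities of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodn\'ar and N\'emethi proved that the zeroth lattice cohomology of a negative surgery along a connected sum of algebraic knots sees only the multiset of their multiplicities. We extend this to every normal surface singularity: on any resolution, $\bH^0$ is given explicitly by the intersection matrix and the multisets of the individual exceptional curves. For surgeries we prove the converse as well, so the multiset is exactly what $\bH^0$ sees.

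We deduce that their index theoretical conjecture holds for all superisolated singularities with reducible tangent cone and rational homology sphere link.

Finally, we show that a multiset which passes the Borodzik--Livingston criterion is Cremona equivalent to that of a line, of a Halphen curve, or of one of finitely many further types. The bound behind this statement is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{BN} Bodn\'ar and N\'emethi used lattice cohomology to compare two restrictions on a rational cuspidal plane curve: a conjecture from \cite{BLMN1} and a theorem of Borodzik and Livingston \cite{BL}. Both concern the link of the superisolated singularity associated with the curve. The theorem computes the Euler characteristic of $\bH^0$. The conjecture, in the weakened `index theoretical' form proposed in \cite{BN}, bounds the Euler characteristic of $\bH^*$. They also found a stability property: $\bH^0$ does not change if the multiplicities are redistributed among the cusps.

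We show that this stability holds for all normal surface singularities, and that in the setting of \cite{BN} there is no further stability (section \ref{s:2}). Then we carry the Borodzik--Livingston identity and the index inequality over to reducible curves (section \ref{s:3}). In section \ref{s:4} we study what the Borodzik--Livingston criterion says about the multiset on which it depends.

\subsection{Notations and the results of \cite{BN}.}
Let $M$ be the link of a normal surface singularity, and $L$ the lattice of a good resolution, with the exceptional curves as basis. For a characteristic element $k$ of the dual lattice set $\chi_k(l)=-(l,l+k)/2$. Let $S_n\subset L\otimes\R$ be the union of the lattice cubes all of whose vertices satisfy $\chi_k\le n$. Following \cite{N1},
\[\bH^q(M,k)=\bigoplus_{n\ge\min\chi_k}H^q(S_n,\Z).\]
This is a graded $\Z[U]$--module, with $U$ acting by restriction. Reduced cohomology gives $\bH^q_\red$. Up to a shift of grading these modules depend only on the class $[k]=k+2L$. The subscript `can' means that $k$ is the canonical class. We set
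\[\eu\bH^0=-\min\chi_k+{\rm rank}\,\bH^0_\red,\qquad
\eu\bH^*=-\min\chi_k+\sum_q(-1)^q\,{\rm rank}\,\bH^q_\red.\]
If $M$ is a rational homology sphere, the classes $[k]$ are the Spin$^c$--structures, and $\eu\bH^*_\can$ is the normalized Seiberg--Witten invariant \cite{N2}. As in \cite[3.2.5]{BN}, we use the same definitions for other links too.

The \emph{multiset} $\m=\{m_i\}_i$ of an irreducible curve consists of its multiplicities $\ge2$ at all its singular points, infinitely near ones included. We write $u_n$ for $n$ copies of $u$, and $x_+=\max\{x,0\}$. For an integer vector $\n=(n_i)_i$ put $T(\n)=\sum_in_i(n_i+1)/2$, and define
\begin{equation}\label{eq:H}
\delta(\m)=\sum_i\binom{m_i}2,\qquad H_\m(x)=\min_{\n}\big\{T(\n)+(x-\n\cdot\m)_+\big\}\quad(x\in\Z).
\end{equation}
For a cuspidal curve, $H_\m$ is the minimum convolution of the semigroup counting functions of the cusps, denoted by $H$ in \cite{BN}; see Lemma \ref{lem:H}.

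A \emph{candidate} is a vector $(d;\m)$ with $d\ge1$, $m_i\ge 0$ and $2\delta(\m)=(d-1)(d-2)$. It \emph{passes the criterion} if
\begin{equation}\label{eq:BL}
H_\m(jd+1)=\frac{(j+1)(j+2)}2\qquad\text{for } j=0,\dots,d-3.
\end{equation}
By \cite{BL}, every rational cuspidal plane curve passes the criterion.

Let $C=\{f_d=0\}\subset\PP^2$ be a reduced curve of degree $d$, and let $f_{d+1}$ be a form of degree $d+1$ with no zero on ${\rm Sing}\,C$. The germ $\{f_d+f_{d+1}=0\}$ is the \emph{superisolated singularity} of $C$ \cite{Lu}. Its geometric genus is $p_g=d(d-1)(d-2)/6$. We will extend the following results of \cite{BN}.
\begin{enumerate}
\item If $K$ is a connected sum of algebraic knots and $d>0$, then the modules $\bH^0(S^3_{-d}(K),\cdot)$ depend only on $d$ and $\m$ (Corollary 5.1.4).
\item If $C$ is irreducible, rational and cuspidal, then $\eu\bH^0_\can=p_g$ (Theorem 3.2.1; see also \cite{NS}).
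\item For such $C$, the conjectured \emph{index inequality} $\eu\bH^*_\can\le p_g$ holds if $C$ has at most two cusps, and for the known curves with more cusps (sections 3.3 and 4).
\end{enumerate}

\subsection{The main results.}
Let $Z$ be \emph{any} resolution of a normal surface singularity, for instance the minimal one. Its exceptional curves $C_1,\dots,C_r$ may have any genus and any singularities, and may meet in any way. Let $\m_a$ be the multiset of $C_a$, and $L_0=\bigoplus_a\Z C_a$.

Blowing up points we reach a good resolution. Its lattice is the orthogonal sum $L=L_0\oplus\bigoplus_i\Z e_i$, where the $e_i$ are the total transforms of the new curves, so $e_i^2=-1$. A characteristic element $k_0$ of $L_0$ gives the characteristic element $k=k_0+\sum e_i$ of $L$. This induces a bijection of classes, and it preserves the canonical class.

Consider the graph with vertices $y\in L_0$ and edges $[y,y+C_a]$, weighted by
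\begin{equation}\label{eq:w}
\begin{split}
\chi_0(y)&=-(y,y+k_0)/2,\\
w[y,y+C_a]&=\chi_0(y)+H_{\m_a}\big(\delta(\m_a)+\chi_0(y+C_a)-\chi_0(y)\big).
\end{split}
\end{equation}
Let $\Gamma_n$ be the subgraph formed by the vertices and edges of weight $\le n$.

\begin{theorem}\label{thm:A} {\bf (Stability and its converse)}

(a) $\bH^0(M,k)\cong\bigoplus_nH^0(\Gamma_n,\Z)$ as graded $\Z[U]$--modules. In particular, $\bH^0(M,k)$ depends only on the matrix $(C_a,C_b)$, on $k_0$, and on $\m_1,\dots,\m_r$.

(b) Let $r=1$, $\m=\m_1$ and $\delta=\delta(\m)$. As ungraded $\Z[U]$--modules,
\[\bigoplus_{[k]}\bH^0_\red(M,k)\cong\bigoplus_{|t|<\delta}\Z[U]/\big(U^{H_\m(\delta-|t|)}\big).\]
Two such modules are isomorphic if and only if the multisets are equal.
\end{theorem}

Statement (1) is the case of a single rational cuspidal curve of self-intersection $-d$. Part (a) also shows that $\bH^0$ ignores the number of local branches, the tangencies between components, and whether components share their singular points. It has no analogue for the full $\bH^*$, by \cite[5.1.5]{BN}.

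\begin{theorem}\label{thm:B} {\bf (Reducible tangent cones)}
Let $C\subset\PP^2$ be a reduced curve of degree $d$ with $r$ components, and $M$ the link of its superisolated singularity.

(a) Assume that each component is rational and passes the criterion; for example, each is rational and cuspidal. Then $\bH^0_\can(M)$ is the same as for $x^d+y^d+z^{d+1}=0$, and $\eu\bH^0_\can(M)=p_g$.

(b) Assume that $r\ge2$ and that $M$ is a rational homology sphere. Then $\bH^q(M,k)=0$ for all $k$ and $q\ge2$, and the index inequality holds:
\[p_g-\eu\bH^*_\can(M)={\rm rank}\,\bH^1_\can(M)\ge0.\]
If $r\ge3$, then $\bH^1$ vanishes too, hence equality holds.
\end{theorem}

The only irreducible rational cuspidal curve with more than three cusps is a quintic \cite{KP2}, and it is treated in \cite{BN}. So among all superisolated singularities with rational homology sphere link, the index inequality can fail only for an irreducible tricuspidal curve not listed in \cite{BN}. \emph{We do not settle this remaining case.}

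\begin{bekezdes}
Two candidates are \emph{Cremona equivalent} if they are connected by permutations of the $m_i$, by insertions and deletions of entries $0$ or $1$, and by quadratic moves
\[(d;m_1,m_2,m_3,\dots)\mapsto(d+\epsilon;m_1+\epsilon,m_2+\epsilon,m_3+\epsilon,\dots),\quad\epsilon=d-m_1-m_2-m_3.\]
A candidate is \emph{minimal} if $m_1\ge\dots\ge m_s\ge2$, $s\ge3$ and $d\ge m_1+m_2+m_3$. For a minimal candidate we set $p=\sum_i(m_i-1)-3(d-3)$. An equivalence class contains at most one minimal candidate, and the class of the line $(1;\emptyset)$ contains none (Remark \ref{rem:unique}).
\end{bekezdes}

\begin{theorem}\label{thm:C}
A candidate which passes the criterion is Cremona equivalent either to the line or to a minimal candidate with $1\le p\le3$. The minimal candidates with $p=1$ are the Halphen vectors $(3k;k_9,2)$, $k\ge2$. Those with $p=2$ or $3$ have degree at most $31$.

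The bound is sharp: every Halphen class, the class of $(7;3,2_{12})$ (with $p=2$) and the class of $(12;4_7,3_4,2)$ (with $p=3$) contain candidates which pass the criterion.
\end{theorem}

By the Coolidge--Nagata conjecture, proved by Koras and Palka \cite{KP1}, algebraic rational cuspidal curves belong to the class of the line. Theorem \ref{thm:C} assumes no realizability. The criterion also holds for smoothly embedded cuspidal spheres which satisfy the genus formula, in particular for symplectic rational cuspidal curves (\cite[5.1.8]{BN}, \cite{GS}). Hence the theorem applies to them in every degree. The symplectic Coolidge--Nagata conjecture itself was proved for $d\le7$ in \cite{GK}. The relation between the case $j=1$ of \eqref{eq:BL} and Noether's inequality was observed in \cite{BLMN1}.

\section{The zeroth lattice cohomology on an arbitrary resolution}\label{s:2}

\subsection{The function $H_\m$.}
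Write $\delta=\delta(\m)$. Since $T(\n-\m)=T(\n)-\n\cdot\m+\delta$, we have
\begin{equation}\label{eq:minmax}
H_\m(\delta+t)=\min_\n\,\max\{T(\n),\ t+T(\n-\m)\}.
\end{equation}

\begin{lemma}\label{lem:H}
(a) Inserting entries $0$ or $1$ into $\m$ does not change $H_\m$.

(b) $H_\m$ is non-decreasing, it vanishes exactly for $x\le0$, and $H_\m(\delta+t)=H_\m(\delta-t)+t$.

(c) For a collection of cusps, $H_\m$ is the function $H$ of \cite{BN}.

(d) $H_\m$ determines the entries $\ge2$ of $\m$.
\end{lemma}

\begin{proof}
Part (a) follows from $n(n+1)/2\ge n_+$. For (b), note that $T\ge0$, with equality only if all $n_i\in\{0,-1\}$. Moreover, the substitution $n_i\mapsto m_i-n_i-1$ interchanges $T(\n)$ and $T(\n-\m)$ in \eqref{eq:minmax}.

(c) By \cite[Theorem 5.1.3]{BN}, $H$ is the minimum convolution of the counting functions of the semigroups $\langle m_i,m_i+1\rangle$. By \eqref{eq:H}, $H_\m$ is the minimum convolution of the $H_{\{m_i\}}$. So it is enough to compare $H_{\{m\}}$ with $h(x)=\#\{s\in\langle m,m+1\rangle:s<x\}$. The increments of $h$ are $0$ or $1$, and $h(nm)\le T(n)$. Hence $h\le H_{\{m\}}$. Let $0\le n\le m-1$. Then $h(x)=T(n)+x-nm$ on $[nm,nm+n+1]$, and $h(x)=T(n+1)$ on $[nm+n+1,(n+1)m]$. For $n=m-1$ the first formula holds for all $x\ge nm$. These values occur in the minimum \eqref{eq:H}, so $h\ge H_{\{m\}}$.

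(d) For real $0\le\rho\le1$,
\[\max_x\{\rho x-H_\m(x)\}=\max_\n\{\rho\,\n\cdot\m-T(\n)\}=\sum_i\sum_{u\ge1}(\rho m_i-u)_+.\]
This function vanishes exactly for $\rho\le1/\max m_i$, which determines the largest entry. Subtract its contribution and repeat.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(a).}
As in the reduction theorems of \cite{NR,LN}, we project the lattice and control the fibers by Laufer type sequences. Those theorems project to the coordinates of the `bad' vertices. Here we project to $L_0$, and the information is carried by the weights of the edges.

Let $L_1=\bigoplus\Z e_i$. Another basis of $L_1$ consists of the irreducible curves $E_v$ which are contracted in $Z$. For $l=\sum n_ie_i$ write $T(l)=T(\n)=-(l,l+k)/2$.

\begin{lemma}\label{lem:conn}
Every $l\in L_1$ can be joined to $0$ by steps $\pm E_v$ along which $T$ does not increase.
\end{lemma}

\begin{proof}
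By adjunction,
\[T(l+E_v)=T(l)+1-(l,E_v),\qquad T(l-E_v)=T(l)+1+(l+k,E_v).\]
Each $E_v$ is some $e_i$ minus a sum of later $e_j$. So for $l>0$ the first non-zero $n_i$ is positive, and $T(l)>0$.

Write $l=l^+-l^-$ with $l^\pm\ge0$ without common components. If $l^+\ne0$, then $(l^++k,l^+)<0$. Hence some component $E_v$ of $l^+$ satisfies $(l+k,E_v)\le(l^++k,E_v)\le-1$, and we pass to $l-E_v$. If $l=-l^-\ne0$, negative definiteness gives a component $E_v$ of $l^-$ with $(l,E_v)\ge1$, and we pass to $l+E_v$. In both cases $l^++l^-$ decreases.
\end{proof}

For $y\in L_0$ and $l\in L_1$ we have $\chi_k(y+l)=\chi_0(y)+T(l)$. Project the $1$--skeleton of $S_n$ to $L_0\otimes\R$. The edges in the directions $E_v$ collapse. The fiber over a vertex $y$ is non-empty exactly if $\chi_0(y)\le n$, and then it is connected by Lemma \ref{lem:conn}.

The other edges are parallel to the strict transforms $C_a-\sum_im_{a,i}e_i$. Here $(m_{a,i})_i$ is $\m_a$ with some entries $0$ and $1$ inserted. The least weight of an edge lying over $[y,y+C_a]$ is therefore
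\[\min_\n\,\max\{\chi_0(y)+T(\n),\ \chi_0(y+C_a)+T(\n-(m_{a,i})_i)\}.\]
By \eqref{eq:minmax} and Lemma \ref{lem:H}(a) this is $w[y,y+C_a]$. So the $1$--skeleton of $S_n$ maps onto $\Gamma_n$, with connected fibers over the vertices. The resulting bijections $\pi_0(S_n)\to\pi_0(\Gamma_n)$ commute with the inclusions as $n$ grows. \qed

\subsection{Proof of Theorem \ref{thm:A}(b).}
Identify $L_0$ with $\Z$ and let $C_1^2=-d$. Then
\[t_y:=\chi_0(y+1)-\chi_0(y)=dy+\tfrac12\big(d-(k_0,C_1)\big).\]
As $y$ runs over $\Z$ and $k_0$ over representatives of the $d$ classes, $t_y$ takes each integer value once.

Fix $k_0$ and a minimum point $y_0$ of the convex function $\chi_0$. For $n\ge\chi_0(y_0)$ the vertices of $\Gamma_n$ form an interval containing $y_0$. For an edge $[y,y+1]$, let $\phi_y$ be the characteristic function of the vertices which it separates from $y_0$. A basis of $\tilde H^0(\Gamma_n,\Z)$ consists of those $\phi_y$ for which
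\[\max\{\chi_0(y),\chi_0(y+1)\}\le n<w[y,y+1].\]
The map $U$ sends $\phi_y$ to $\phi_y$, except at the lowest of these levels, where it sends it to $0$. So each edge contributes a cyclic summand of length $H_\m(\delta+t_y)-(t_y)_+=H_\m(\delta-|t_y|)$. This proves the formula.

Conversely, the ranks of the powers of $U$ determine the list of lengths. It consists of $H_\m(\delta)$ and two copies of each of $H_\m(1),\dots,H_\m(\delta-1)$. By Lemma \ref{lem:H}(b) this list determines $\delta$ and $H_\m$. Now use Lemma \ref{lem:H}(d). \qed

\section{Superisolated singularities with reducible tangent cone}\label{s:3}

\subsection{Proof of Theorem \ref{thm:B}(a).}
For unicuspidal curves the comparison with $x^d+y^d+z^{d+1}$ goes back to \cite{BLMN2}.

Let $d_a=\deg C_a$. One blowup of the origin resolves a superisolated singularity \cite{Lu}. The exceptional curve is $C$, and at each point it is embedded in the resolution $Z$ as it is in $\PP^2$. On $Z$ one has $(C_a,C_b)=d_ad_b$ for $a\ne b$, and $C_a^2=d_a^2-(d+1)d_a$. The canonical class is $-(d-2)C$. Thus for $y=\sum y_aC_a$ and $s=s(y)=\sum d_ay_a$,
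\[2\chi_0(y)=(d+1)\sum_ad_ay_a^2-s^2-(d-2)s.\]
Embed $L_0$ in $\Z^d$ by repeating each coordinate $y_a$ exactly $d_a$ times. Extend $\chi_0$ by $2\chi_0(z)=(d+1)\sum z_u^2-s^2-(d-2)s$, where $s=\sum z_u$. If we raise $t$ of the $d_a$ copies of $y_a$ by one, then $\chi_0$ changes by
\[g_i(t)=t(2i+3-t)/2,\qquad\text{where } i=i_a(y)=(d+1)y_a-s.\]
Since $C_a$ is rational, $\delta(\m_a)+g_i(d_a)=id_a+1$. We claim that
\begin{equation}\label{eq:edge}
w[y,y+C_a]-\chi_0(y)=H_{\m_a}(id_a+1)=\max\{g_i(t):t=0,\dots,d_a\}.
\end{equation}
For $i<0$ both sides of the last equality vanish. For $0\le i\le d_a-3$ it is \eqref{eq:BL}, the maximum being at $t=i+1$. For $i\ge d_a-2$ both sides equal $g_i(d_a)$, by Lemma \ref{lem:H}(b).

\emph{Every component of $\Gamma_n$ contains a multiple of $C$.} Indeed, let $y$ minimize $\chi_0$ on a component, and suppose that $y_a>y_b$. If $i_b(y)\le-2$, then $\chi_0(y+C_b)<\chi_0(y)$, and by \eqref{eq:edge} the connecting edge has weight $\chi_0(y)$. Otherwise $i_a(y-C_a)\ge i_b(y)+d_a\ge d_a-1$, and the same holds with $y-C_a$ in place of $y+C_b$. Both cases contradict the choice of $y$.

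Let $\tau(s)$ be the minimum of $\chi_0$ on the points of $\Z^d$ with coordinate sum $s$. It is attained exactly when the coordinates differ by at most one. Hence
\begin{equation}\label{eq:tau}
\tau(0)=0,\qquad\tau(jd+t)=\tau(jd)+g_j(t)\quad(0\le t\le d).
\end{equation}
Let $\Sigma_n\subset\R$ consist of the integers with $\tau\le n$ and the unit segments between them. By \eqref{eq:edge}, $s$ maps $\Gamma_n$ into $\Sigma_n$. Since $\tau$ is concave on each $[jd,(j+1)d]$, every component of $\Sigma_n$ contains some $jd=s(jC)$, and then $jC\in\Gamma_n$. If $[jd,(j+1)d]\subset\Sigma_n$, then by \eqref{eq:edge} the path $jC,\ jC+C_1,\ jC+C_1+C_2,\dots,(j+1)C$ lies in $\Gamma_n$. Therefore $\pi_0(\Gamma_n)\to\pi_0(\Sigma_n)$ is bijective.

By Theorem \ref{thm:A}, $\bH^0_\can(M)$ depends only on $d$. The germ $x^d+y^d+z^{d+1}=0$ is the case of $d$ concurrent lines. Finally, $\tau$ is non-increasing for $s\le0$. Counting the left endpoints of the components of the $\Sigma_n$, and using \eqref{eq:tau}, we get
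\[\eu\bH^0_\can=\sum_{s\ge0}\big(\tau(s)-\tau(s+1)\big)_+=\sum_{j\ge0}\sum_{t=0}^{d-1}(t-j-1)_+=\binom d3.\qed\]

\begin{example}
The non-cuspidal quintic of \cite[3.2.5]{BN} has multiset $\{3,2,2,2\}$, which is also the multiset of a cuspidal quintic. This explains the value $\eu\bH^0_\can=10$ found there. Part (a) also applies to every arrangement of lines and smooth conics.
\end{example}

\subsection{The shape of the curve.}
Assume now that $r\ge2$ and that $M$ is a rational homology sphere. The resolution graph is a tree of rational curves. So each $C_a$ is rational and cuspidal, and there is a point $P$ with $C_a\cap C_b=\{P\}$ for all $a\ne b$. The affine surface $V=\PP^2\setminus C$ has $\chi_{\rm top}(V)=2-r$.

We use the following facts on the logarithmic Kodaira dimension $\bar\kappa$ of a smooth affine surface.
\begin{enumerate}
\item[(K1)] If $\bar\kappa\ge0$ then $\chi_{\rm top}\ge0$, and if $\bar\kappa=2$ then $\chi_{\rm top}>0$. This is a consequence of the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{GP,Mi}.
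\item[(K2)] If $\bar\kappa=-\infty$, respectively $\bar\kappa=1$, then there is a morphism to a curve with general fiber $\C$, respectively $\C^*$ \cite{Mi}.
\item[(K3)] For a dominant morphism to a smooth curve with irreducible general fiber, $\bar\kappa\ge\bar\kappa(\text{fiber})+\bar\kappa(\text{base})$ \cite{Ka}.
\end{enumerate}
The next lemma is a variant of the Lin--Zaidenberg theorem \cite{LZ}; we include the short proof.

\begin{lemma}\label{lem:shape}
Let $r=2$, and assume that $C_1$ has a singular point $P_1\ne P$. Then ${\rm Sing}\,C=\{P,P_1\}$, and $C_2$ is a line.
\end{lemma}

\begin{proof}
Let $h_a$ be the equation of $C_a$. The fibers of $h_1^{d_2}/h_2^{d_1}:V\to\C^*$ over small values contain the Milnor fiber of $(C_1,P_1)$. So the components of the general fiber are affine curves of positive genus. Applying (K3) to the Stein factorization we get $\bar\kappa(V)\ge1$. By (K1) and (K2), $V$ has a $\C^*$--fibration. It defines a pencil on $\PP^2$ whose general member $F$ is rational, with exactly two branches centered on $C$. Resolving the base points gives a $\PP^1$--fibration. Its reduced fibers have simple normal crossings.

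Suppose that $P_1$ is not a base point. The strict transform of $C_1$ is then singular, so it is neither a fiber component nor a section. Hence both branches of $F$ are centered at general points of $C_1$, and $F$ misses $C_2$, which is impossible. Thus $P_1$ is the center of one of the two branches. The same holds for any other singular point $P_2\ne P$ of $C$.

If such a $P_2$ existed, then $F\cap C=\{P_1,P_2\}$. So $P$ would not be a base point, and both $C_1$ and $C_2$ would be fiber components. They would cross normally at $P$, giving $d_1d_2=1$, a contradiction.

Since $F$ meets $C_2$, its second branch is centered on $C_2$. Hence some exceptional curve over $P_1$ is a section. Over a Zariski open subset of the base, the preimage of $\PP^2\setminus C_2$ is a $\C$--bundle with this section. The fundamental group of the bundle is carried by the section, and it surjects onto $\pi_1(\PP^2\setminus C_2)$. As the section maps to a point, $H_1(\PP^2\setminus C_2)=\Z/d_2$ is trivial.
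\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(b).}
A set $B$ of vertices of a resolution graph is \emph{bad} if lowering their self-intersections makes the graph rational. In this case $\bH^q=0$ for all $k$ and all $q\ge\max\{1,\#B\}$ \cite{LN}. In view of part (a), it suffices to find a bad set with at most two elements, and with one element if $r\ge3$.

On a tree of rational curves with self-intersections $-b_v$, the canonical weight of $l=\sum l_vE_v$ is
\begin{equation}\label{eq:chi}
\chi(l)=\sum_v\Big(l_v+b_v\binom{l_v}2\Big)-\sum_{\text{edges }vw}l_vl_w.
\end{equation}
By Artin's criterion, a negative definite graph is rational if and only if its fundamental cycle has $\chi\ge1$, and then $\chi(l)\ge1$ for all $l>0$. Consequently $B$ is bad if
\begin{equation}\label{eq:bad}
\chi(l)\ge1\ \text{ for every $l>0$ such that $l_v=1$ for all $v\in B$.}
\end{equation}
Indeed, by negative definiteness there is such an $l$ with $(l,E_v)\le0$ for all $v\notin B$. Raise the $b_v$, $v\in B$, until this holds for $v\in B$ too. The new fundamental cycle is at most $l$, so its coefficients on $B$ equal $1$. By \eqref{eq:chi} its weight is the same in the old and in the new graph.

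Any sequence of blowups which turns $C\subset\PP^2$ into a simple normal crossing divisor $D\subset X$ can be copied on $Z$. The resulting resolution graph is the graph of $D$, with lower self-intersections at the strict transforms $\tilde C_a$.

\emph{The case $r\ge3$.} By (K1) and (K2), $V$ has a $\C$--fibration. Choose $X$ so that it extends to a $\PP^1$--fibration, with fiber $F$. Then $D\cdot F=1$. Let $B$ consist of the horizontal component of $D$. For $l$ as in \eqref{eq:bad} we have $(K_X+l)\cdot F=-1$, hence $H^2(\mathcal O_X(-l))=0$. Since $H^1(\mathcal O_X)=0$, we get $H^1(\mathcal O_l)=0$, so $\chi(l)\ge1$ on $X$. By \eqref{eq:chi} this persists when self-intersections are lowered.

\emph{The case $r=2$, ${\rm Sing}\,C=\{P\}$.} Blow up only over $P$, at least once. The curves over $P$ form a rational graph, to which $\tilde C_1$ and $\tilde C_2$ are attached as end vertices. Let $B$ be the set of their neighbours. For $l$ as in \eqref{eq:bad}, the part over $P$ contributes at least $1$ to \eqref{eq:chi}. An end vertex with coefficient $n$ contributes $n+b\binom n2-n\ge0$.

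\emph{The remaining case} is that of Lemma \ref{lem:shape}. In the minimal embedded resolution, $\tilde C_1$ has two neighbours; let them form $B$. Deleting $\tilde C_1$ leaves the graph over $P_1$ and the total transform of the smooth rational curve $C_2$. Both are rational. If $n$ is the coefficient of $\tilde C_1$ in $l$, then $\chi(l)\ge2+n+\binom n2-2n\ge1$. \qed

\section{The multisets which pass the criterion}\label{s:4}

\subsection{Reformulation of the criterion.}
In this section $K$ is a canonical vector, not a knot. Let $\Lambda$ be the lattice with orthogonal basis $\ell,e_1,e_2,\dots$ (finitely many, at least three $e_i$), where $\ell^2=1$ and $e_i^2=-1$. We write $(j;a_1,a_2,\dots)$ for $A=j\ell-\sum a_ie_i$, call $j$ its degree, and denote the product by juxtaposition. Put $K=-3\ell+\sum e_i$ and
\[v(A)=1+\tfrac12A(A-K)=\tfrac12(j+1)(j+2)-\tfrac12\sum a_i(a_i+1).\]
Then $v(K-A)=v(A)$ and $v(A+A')=v(A)+v(A')+AA'-1$. Permutations and quadratic moves are the reflections in $e_i-e_j$ and in $\ell-e_1-e_2-e_3$. They generate a group $\mathcal W$ which preserves $K$ and $v$.

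Call $A$ \emph{positive} if $v(A)\ge1$ and $j\ge0$. If $v(A)\ge1$, then $j\ge0$ or $j\le-3$, so exactly one of $A$ and $K-A$ is positive. The group $\mathcal W$ preserves positivity. Indeed, for positive $A$ the first four coordinates of $2A-K$ form a vector in the open forward light cone, and the quadratic move preserves this cone.

Let $C=(d;\m)$ be a candidate and $G=K+C$. Then $GC=-2$, $v(G)=0$ and
\begin{equation}\label{eq:dual}
v(G-A)=v(A)-AC-1.
\end{equation}
Together with \eqref{eq:H} this gives
\begin{equation}\label{eq:key}
\tfrac12(j+1)(j+2)-H_\m(jd+1)=\max_{\deg A=j}\,\min\{v(A),v(G-A)\}.
\end{equation}
Call $A$ a \emph{witness} if $v(A)\ge0$ and $v(G-A)\ge0$. By \eqref{eq:key}, $C$ passes the criterion if and only if
\begin{enumerate}
\item[(B)] $G$ is not a sum of two positive vectors, and
\item[(W)] there is a witness of each degree $0,\dots,d-3$.
\end{enumerate}
Condition (B) expresses the B\'ezout inequalities of \cite{BLMN1}. It is invariant under $\mathcal W$. It is also invariant under inserting an entry $0$ or $1$: this adds the new basis vector $e$, or nothing, to $G$; adding $e$ to a vector does not change $v$; and deleting a coordinate does not decrease $v$.

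\subsection{Reduced vectors.}
A vector is \emph{reduced} if $a_1\ge a_2\ge\dots\ge0$ and $j\ge a_1+a_2+a_3$. The argument of the next lemma is familiar from ball packing problems, cf.\ \cite{McD}.

\begin{lemma}\label{lem:red}
Let $R$ be reduced and $A$ positive. There is a reduced positive $A'$ with $A'R\le AR$ and $\deg A'\le\deg A$. If $R$ is also positive, then $AR\ge0$.
\end{lemma}

\begin{proof}
Replace the negative entries of $A$ by $0$, sort the entries, and apply the quadratic move if it lowers the degree. These operations preserve positivity and do not increase $AR$. Repeating them we reach $A'$.

A reduced vector $Y=(j;a_1,\dots)$ satisfies
\begin{align*}
Y^2+a_3YK&=j(j-3a_3)-\sum a_i(a_i-a_3)\\
&\ge j(j-3a_3)-j(a_1+a_2-2a_3)\ge0.
\end{align*}
If $Y$ is also positive then $Y^2\ge YK$, and the two inequalities give $Y^2\ge0$. So for positive $R$, both $A'$ and $R$ lie in the closed forward light cone, and $A'R\ge0$.
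\end{proof}

\begin{proposition}\label{prop:B}
A candidate satisfies {\rm(B)} if and only if it is Cremona equivalent to the line or to a minimal candidate.
\end{proposition}

\begin{proof}
Let $C$ be a vector of degree $d\ge1$ with $GC=-2$ which satisfies (B). If $A$ is positive and $\deg A<d$, then $AC\ge0$; otherwise $G-A$ would be positive by \eqref{eq:dual}. Taking $A=e_i$ gives $m_i\ge0$. Let $d\ge2$, insert three entries $1$, and sort. Taking $A=\ell-e_1-e_2$ gives $m_1+m_2\le d$. So the quadratic move produces a vector of degree at least $d-m_3\ge1$. Repeat this as long as the degree drops.

We end with $d=1$, or with a reduced vector with $m_3\ge1$. In the second case $m_3=1$ would give $\binom{m_1}2+\binom{m_2}2<\binom{m_1+m_2}2\le\binom{d-1}2$, contradicting $GC=-2$. Hence deleting the entries $0$ and $1$ leaves the line or a minimal candidate.

Conversely, the line satisfies (B) because $\deg G<0$. Let $C$ be minimal, and suppose that $G$ is a sum of two positive vectors. One of them has negative product with $C$. By Lemma \ref{lem:red} there is a reduced positive $A$ with $AC<0$ and $\deg A\le d-3$. By \eqref{eq:dual} the vector $G-A$ is positive, so $A(G-A)\ge0$. This gives $v(G)\ge1$, a contradiction.
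\end{proof}

For a minimal candidate one has $p=KG$ and $G^2=p-2$. Moreover, $N=2K+C$ is reduced and $v(N)=p$. Thus $p$ is the numerical form of the bigenus $h^0(2K+C)$, used by Coolidge, by Kumar and Murthy \cite{KM} and by Iitaka in the birational study of plane curves.

\begin{lemma}\label{lem:list}
A minimal candidate has $p\ge1$. If $p=1$, it is $(3k;k_9,2)$. If $p=2$ or $3$, then $d\le31$.
\end{lemma}

\begin{proof}
Put $k=m_3$, $q=k-1$, $t=d-3k$, $Y=(t;m_1-k,m_2-k,0,\dots)$ and $u=-YK$. Since $t\ge(m_1-k)+(m_2-k)$, we have $Y^2\ge0$ and $u\ge2t\ge0$. Let $a_i=m_i-1$ run over the entries with $m_i<k$. Then $kK+C=Y+\sum(q-a_i)e_i$. Multiplying this by $G=(kK+C)-qK$ and by $K$, we obtain
\begin{equation}\label{eq:list}
\sum a_i(q-a_i)+qu+Y^2=qp+p-2,\qquad\sum a_i-u\equiv p\pmod q.
\end{equation}
The first left side is non-negative, so $p\ge1$.

Let $p=1$. Then $u=0$, so $Y=0$. If $q=1$ we get $(6;2_{10})$. If $q>1$, there is exactly one $a_i$, and it equals $1$ by the congruence. The genus formula shows that there are nine entries $k$.

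Let $p\in\{2,3\}$. By \eqref{eq:list}, $t\le1$ if $q\ge2$, and $t\le2$ if $q=1$. So it is enough to exclude $q\ge10$. Choose $c_i\equiv a_i\pmod q$ with $|c_i|\le q/2$, and set $s=u+\sum|c_i|$. The first equation becomes
\[q(s-p)=\sum c_i^2-Y^2+p-2.\]
Since $\sum c_i^2\le qs/2$, we get $s\le2p$. As $3p<q$, the congruence becomes the equality $\sum c_i-u=p$. Hence $s=p$ or $s=p+2$. If $s=p$, then $u=0$, $Y=0$ and $\sum c_i^2=2-p\le0$, which contradicts $\sum c_i=p$. If $s=p+2$, the positive $c_i$ add up to $p+1$ and the negative ones to at least $-1$. Then $2q\le(p+1)^2+1+p-2\le18$, again a contradiction.
\end{proof}

\begin{remark}\label{rem:unique}
Equivalent candidates lie in one $\mathcal W$--orbit after entries $0$ and $1$ are inserted into both. Reduced vectors lie in the closed fundamental chamber of $\mathcal W$, which meets each orbit at most once \cite[3.12]{Kac}. So a class has at most one minimal member. For such a member $N$ is positive, and after the insertions $2K+C$ is a sum of positive vectors. Hence all members of the class have degree at least $6$.
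\end{remark}

The first half of Theorem \ref{thm:C} now follows from Proposition \ref{prop:B}, Lemma \ref{lem:list} and the next statement, whose proof we postpone to subsection \ref{ss:proof}.

\begin{proposition}\label{prop:p}
If a candidate passes the criterion and is equivalent to a minimal candidate, then the latter has $p\le3$.
\end{proposition}

\subsection{Examples: sharpness of Theorem \ref{thm:C}.}
Let $C$ satisfy (B). Fix one of the $e_i$, call it $e$, and set $F=\ell-e$. The vectors $0$ and $G$ are witnesses. \emph{Assume that $GF>0$, and that for each $0<h<GF$ there is a witness $A$ with $AF=h$.} We claim that the class of $C$ then contains a candidate which passes the criterion.

Insert $2n$ entries $0$, with basis vectors $f_1,\dots,f_{2n}$. The vector $\lambda=\ell+nF-\sum f_i$ arises from $\ell$ by the reflections in the $F-f_{2i-1}-f_{2i}$. Hence some element of $\mathcal W$ sends $\lambda$ to $\ell$. It sends $C$ to a vector $C'$ of degree $d'=C\lambda\ge1$ which satisfies (B). As in the proof of Proposition \ref{prop:B}, the entries of $C'$ are non-negative.

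If $A$ is a witness before the insertion, then $A+f_1+\dots+f_t$ is a witness after it. Its product with $\lambda$ is $A\ell+nAF+t$, where $0\le t\le2n$. For large $n$, the intervals belonging to consecutive values of $h$ overlap. The first one, for $A=0$, starts at $0$. The last one, for $A=G$, ends at $d'-3$. So $C'$ satisfies (W), as claimed.

The assumption holds in the following cases, as \eqref{eq:dual} shows. Put $\Phi=3\ell-e_1-\dots-e_9$. In the last two rows, the missing values of $h$ are supplied by the witnesses $G-A$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$C$&$e$&$GF$&witnesses $A$&$AF$\\ \hline
$(3k;k_9,2,1)$&$e_{11}$&$3k-3$&$a\Phi-e,\ a\Phi,\ a\Phi+e-e_{10}$&$3a-1,\,3a,\,3a+1$\\ \hline
$(7;3,2_{12})$&$e_{13}$&$3$&$e-e_1$&$1$\\ \hline
$(12;4_7,3_4,2)$&$e_{11}$&$7$&$e-e_1,\ \Phi-e,\ \Phi-e_{10}$&$1,\,2,\,3$\\ \hline
\end{tabular}
\end{center}

\noindent This proves the second half of Theorem \ref{thm:C}.

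\begin{example}
In the first row take $k=n=2$. The intervals are $[0,4]$, $[2,6]$, $[7,11]$, $[9,13]$, and $C'=(16;11,5_4,2_{10})$. So the cusps $[11]$, $[5_4]$, $[2_{10}]$ pass the criterion in degree $16$, although they are equivalent to the ten-nodal sextic and not to the line.
\end{example}

\subsection{Proof of Proposition \ref{prop:p}.}\label{ss:proof}
Call a witness \emph{exact} if $v(A)=v(G-A)=0$. By \eqref{eq:key}, in each degree $0,\dots,d-3$ there is a witness for which one of these numbers vanishes. If $v(A)>0$, insert an entry $1$, with basis vector $e$, and pass to $A-e$. This lowers $v(A)$ by one and keeps $v(G-A)$. If $v(G-A)>0$, pass to $A+e$ instead. So we may assume that there are exact witnesses in all these degrees.

After further insertions and an element of $\mathcal W$, we have $\Lambda=\Lambda_0\oplus\bigoplus_{I\cup J}\Z e_i$ and
\[C=C_0-\sum_Ie_i,\qquad K=K_0+\sum_{I\cup J}e_i,\qquad G=G_0+\sum_Je_i,\]
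where $C_0\in\Lambda_0$ is minimal. Let $\lambda$ be the image of the original $\ell$. Then $K\lambda=-3$ and $G\lambda=d-3$. A vector $A$ with $v(A)\ge1$ is positive exactly if $A\lambda\ge0$. On exact witnesses $A\lambda$ takes all the values $0,\dots,d-3$. Put $N=2K_0+C_0$ and $\sigma=\sum_Je_i\lambda\ge0$.

Assume that $p\ge4$. The vector $N$ is reduced, positive and non-zero, and $N^2\ge0$ by Lemma \ref{lem:red}.

For $Y\in\Lambda$, let $Y^-$ be obtained by replacing with $0$ the positive coefficients of the $e_i$, $i\in I\cup J$. We will use the following test three times:
\begin{equation}\label{eq:test}
v(Y^-)>0\ \text{ and }\ (Y-K)N>0\quad\Longrightarrow\quad Y\lambda\ge0.
\end{equation}
Indeed, $K-Y^-$ is not positive by Lemma \ref{lem:red}. So $Y^-$ is positive, and $Y\lambda\ge Y^-\lambda\ge0$. To evaluate $v$, note that for $x\in\Lambda_0$
\begin{equation}\label{eq:v}
2v\Big(K_0+x+\sum c_ie_i\Big)=2+x^2+xK_0-\sum c_i(c_i-1).
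\end{equation}

Write an exact witness as $A=\frac12(G_0+b)+\sum\alpha_ie_i$, with $b\in\Lambda_0$. From $v(G)=0$ and \eqref{eq:dual} we get $A(G-A)=1$ and $AC=-1$. Equivalently, $(2A-G)^2=G^2-4$ and $(2A-G)C=0$. In coordinates,
\begin{equation}\label{eq:b}
\begin{gathered}
b^2=p-6+4\sum_I\alpha_i^2+4\sum_J\alpha_i(\alpha_i-1),\\
bC_0=-2\sum_I\alpha_i,\qquad bK_0=\tfrac12bN+\sum_I\alpha_i.
\end{gathered}
\end{equation}

\emph{Step 1. If $bN>0$ then $(2A-G)\lambda\ge3$, and if $bN<0$ then $(2A-G)\lambda\le-3$.}

Let $bN>0$, and take
\[Y=K+2A-G=K_0+b+\sum_I(2\alpha_i+1)e_i+\sum_J2\alpha_ie_i.\]
By \eqref{eq:v} and \eqref{eq:b}, $2v(Y^-)$ is $p-4+\frac12bN$ plus one term for each index. For $i\in I$ the term is $4\alpha_i^2+\alpha_i$ if $\alpha_i\ge0$, and $-\alpha_i$ otherwise. For $i\in J$ it is $4\alpha_i(\alpha_i-1)$ if $\alpha_i\ge0$, and $-2\alpha_i$ otherwise. All these terms are non-negative, so \eqref{eq:test} gives the first claim. For the second, replace $A$ by $G-A$.

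\emph{Step 2. The exact witnesses with $bN=0$.}

Here $b^2\le0$, because $N\ne0$ and $N^2\ge0$. Since $p\ge4$, \eqref{eq:b} forces $\alpha_i=0$ on $I$ and $\alpha_i\in\{0,1\}$ on $J$. Hence
\begin{equation}\label{eq:central}
b^2=p-6,\qquad bK_0=bC_0=0,\qquad|(2A-G)\lambda-b\lambda|\le\sigma.
\end{equation}
Such a $b$ is unique up to sign. Indeed, if $b'$ is another one, then $x_\pm=(b\pm b')/2$ are integral. They are orthogonal to $K_0$ and to $G_0$, and $G_0^2>0$. So their squares are even, and negative unless the vector is zero. As $x_+^2+x_-^2=p-6\ge-2$, one of them is zero.

There is an exact witness with $|(2A-G)\lambda|\le1$, and by Step 1 it has $bN=0$. Let $\beta=\pm b$, with the sign chosen so that $\beta\lambda\ge0$. By \eqref{eq:central}, $\beta\lambda\le\sigma+1$.

Set $S=(G_0-\beta)/2\in\Lambda_0$. Then $v(K_0+S)=p/2$ and $SN=p-1$. So \eqref{eq:test} applies to $K_0+S$, and
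\begin{equation}\label{eq:S}
\tfrac12(d-3)\ge S\lambda\ge-K_0\lambda\ge3+\sigma\ge\beta\lambda+2.
\end{equation}

\emph{Step 3. The degree $S\lambda-1$.}

By \eqref{eq:S} there is an exact witness $A$ with $A\lambda=S\lambda-1$. From now on $b$ and $\alpha_i$ refer to this witness. We have $(2A-G)\lambda=-\beta\lambda-\sigma-2$. This excludes $bN>0$ by Step 1. It also excludes $bN=0$, since then $b=\pm\beta$ would contradict \eqref{eq:central}. So $bN<0$. Take
\[Y=K+S-A=K_0-\tfrac12(b+\beta)+\sum(1-\alpha_i)e_i.\]
Then $Y\lambda=-2$ and $(Y-K)N=-\frac12bN>0$. Hence $v(Y^-)\le0$ by \eqref{eq:test}. On the other hand, by \eqref{eq:v} and \eqref{eq:b},
\begin{align*}
4v(Y^-)={}&p-2+b\beta-\tfrac12bN+\sum_I(2\alpha_i^2-\alpha_i)\\
&+2\sum_J\alpha_i(\alpha_i-1)-2\sum_{\alpha_i>0}\alpha_i(\alpha_i-1).
\end{align*}
Each index contributes a non-negative amount, so $4v(Y^-)>2+b\beta$. Since $b\beta=2A\beta$, we conclude that $A\beta\le-2$.

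Therefore $v(A-\beta)=\frac12\beta^2-A\beta\ge1$. As $(A-\beta)C=-1$, \eqref{eq:dual} gives $v(G-A+\beta)\ge1$ as well. By \eqref{eq:S}, $1\le(A-\beta)\lambda\le d-3$. So $A-\beta$ and $G-A+\beta$ are both positive. This contradicts (B). \qed

\end{document}
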